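\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{The chromatic number in Waiter-Client and Client-Waiter games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of a $(1:q)$ Waiter-Client game on $E(K_n)$, Waiter offers $q+1$ free edges and Client keeps one of them. We study the chromatic number which Waiter can force in Client's graph when $q = (1+o(1))n/d$. For every $d$ outside a set of density zero, we prove that it is either $\chi$ or $\chi+1$, where $\chi$ is the typical chromatic number of the random graph $G(n,d/n)$. The same holds in the Client-Waiter game. It follows that in both versions the threshold bias of the non-$k$-colorability game is $n/(2k\log k - O(\log k))$. The main ingredient is a strategy with which Client steers his graph towards a secret coloring that Waiter is unable to learn. It also yields an exact result: for every $k \geq 3$ and every temperature, the Waiter-Client game played for the Potts partition function has the same limiting value as the random graph up to the condensation threshold, and its phase transition occurs exactly there.
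\end{abstract}

\section{Introduction}\label{sec::intro}

Positional games originate in the work of Hales and Jewett~\cite{HJ} and of Erd\H{o}s and Selfridge~\cite{ES}; accounts of the subject can be found in~\cite{TTT,HKSS}. Such a game is played on a finite set $X$, the \emph{board}, with a family $\F \subseteq 2^X$ of \emph{winning sets}. In the best known variant, the $(1:q)$ Maker-Breaker game, Maker takes one free element per round and tries to occupy a winning set, while Breaker takes $q$ elements. Chv\'atal and Erd\H{o}s~\cite{CE} suggested that the winner of a game on $E(K_n)$ can often be predicted by replacing Maker's graph with a random graph of the same density, such as $G(n,1/(q+1))$. This heuristic is known as the \emph{probabilistic intuition}. Understanding when it holds, and how precisely, is one of the main themes of the area.

We consider two variants introduced by Beck~\cite{Beck}. In a round of the $(1:q)$ \emph{Waiter-Client} game $(X,\F)$, Waiter offers $q+1$ free elements, Client claims one of them, and the others go to Waiter. When at most $q$ free elements are left, Waiter takes them all. Waiter wins if Client's elements include a winning set. In the $(1:q)$ \emph{Client-Waiter} game, an offer may have any size between $1$ and $q+1$, play continues until no free elements are left, and it is Client who wins if his elements include a winning set. In both games, raising $q$ can only help the player who is trying to prevent this. The least $q$ for which that player wins is the \emph{threshold bias}.

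Following work on particular games~\cite{BHKL,BHL,Nen1}, Nenadov~\cite{Nen2} recently proved that Waiter's half of the probabilistic intuition holds in every Waiter-Client game, up to a constant factor. Namely, if an increasing property has threshold probability $p_c$, then Waiter can force it whenever $q+1 \leq 1/(128p_c)$. Client's half is false in general. For example, Waiter can force a Hamilton cycle with a bias which is linear in $n$~\cite{BHKL}. The standard tool on Client's side is an analog of the Erd\H{o}s-Selfridge criterion, which allows him to avoid structures whose expected number in the random graph is small. It does not show that his graph has a good global structure, such as a coloring, merely because the random graph has one.

The basic test case is the \emph{non-$k$-colorability game} $(E(K_n),\mathcal{NC}_k)$, whose winning sets are the graphs with chromatic number greater than $k$. Its Maker-Breaker version was studied in~\cite{HKSSpcm}. Hefetz, Krivelevich and Tan~\cite{HKT} proved that, for large $k$, the threshold bias of the Waiter-Client version lies between $\log 2/4 - o(1)$ and $8e+o(1)$ times $n/(k\log k)$. For the Client-Waiter version they obtained the constants $\log 2/2 - o(1)$ and $4+o(1)$. They posed the problem of sharpening these bounds; see~\cite{Tan} for related games on hypergraphs. The probabilistic intuition predicts the constant $1/2$.

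Much more is known about the random graph itself. Achlioptas and Naor~\cite{AN} located the chromatic number of $G(n,d/n)$ in an explicit set of two values. A first moment calculation shows that asymptotically almost surely (a.a.s.) this graph is not $k$-colorable if $d$ exceeds
$$
u_k := \frac{2\log k}{\log(k/(k-1))} = (2k-1)\log k - o_k(1).
$$
In the other direction, let $d_k$ be the \emph{condensation threshold}, that is, the point up to which $G(n,d/n)$ a.a.s.\ has $(k(1-1/k)^{d/2}+o(1))^n$ proper $k$-colorings. It was determined for every $k \geq 3$ in~\cite{CKPZ}, and by~\cite{BCHRV} it satisfies
$$
d_k = (2k-1)\log k - 2\log 2 + o_k(1).
$$
Our main result shows that these two numbers also govern the game, at the price of one color.

\begin{theorem}\label{th::WC}
Let $k \geq 3$ and $d > 0$ be fixed, let $q = (1+o(1))n/d$, and let $n$ be sufficiently large. Consider a $(1:q)$ Waiter-Client game on $E(K_n)$. If $d < d_k$, then Client can keep his graph $(k+1)$-colorable. If $d > u_k$, then Waiter can force Client's graph to be non-$k$-colorable.
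\end{theorem}

The same bounds hold when the players exchange their goals.

\begin{theorem}\label{th::CW}
Let $k \geq 5$ and $d > 0$ be fixed, let $q = (1+o(1))n/d$, and let $n$ be sufficiently large. Consider a $(1:q)$ Client-Waiter game on $E(K_n)$. If $d < d_k$, then Waiter can keep Client's graph $(k+1)$-colorable. If $d > u_k$, then Client can build a non-$k$-colorable graph.
\end{theorem}

\begin{corollary}\label{cor::main}
Let $k \geq 6$ be fixed. The following hold for both types of game.
\begin{description}
\item[(i)] The threshold bias $b$ of $(E(K_n),\mathcal{NC}_k)$ satisfies $d_{k-1} - o(1) \leq n/b \leq u_k + o(1)$. In particular, $b = n/(2k\log k - O(\log k))$ for large $n$.
\item[(ii)] If $u_{k-1} < d < d_k$, so that a.a.s.\ $\chi(G(n,d/n)) = k$, and $q = (1+o(1))n/d$, then for large $n$ the chromatic number of Client's graph under optimal play is $k$ or $k+1$.
\end{description}
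\end{corollary}

The intervals $[d_k,u_k]$, which are omitted in part (ii), have bounded length, whereas the gaps between them have length about $2\log k$. Thus part (ii) applies to a set of values of $d$ of density one.

The first part of Theorem~\ref{th::WC} is derived from a result in which nothing is lost. For a graph $G$ and a map $\sigma : V(G) \to [k]$, let $M_\sigma(G)$ be the number of monochromatic edges. For $\beta > 0$, the \emph{Potts partition function}
$$
Z_\beta(G) = \sum_{\sigma} e^{-\beta M_\sigma(G)}
$$
counts all colorings, with a penalty for each monochromatic edge. The limit $\Psi(d,\beta) = \lim_{n \to \infty} \E\log Z_\beta(G(n,d/n))/n$ exists~\cite{BGT} and is at most
$$
\Phi(d,\beta) := \log k + \frac d2 \log\left(1 - \frac{1-e^{-\beta}}{k}\right).
$$
Equality holds up to a critical degree $d_k(\beta)$ and fails beyond it~\cite{CKPZ}.

\begin{theorem}\label{th::Potts}
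Let $k \geq 3$ and $\beta,d,\eps > 0$ be fixed, let $q = (1+o(1))n/d$, and let $n$ be sufficiently large. In a $(1:q)$ Waiter-Client game on $E(K_n)$, Waiter can force Client's graph $G_C$ to satisfy $\log Z_\beta(G_C) \leq (\Psi(d,\beta)+\eps)n$. If $d < d_k(\beta)$, then Client can ensure that $\log Z_\beta(G_C) \geq (\Psi(d,\beta)-\eps)n$.
\end{theorem}

Hence the value of this game is $(\Phi(d,\beta)+o(1))n$ if $d < d_k(\beta)$, and is smaller by a linear term if $d > d_k(\beta)$. The game and the random graph have their phase transition at the same point.

Client's strategy is the main new contribution of this paper. He secretly picks a random coloring and favors the offered edges which it colors properly. The danger is that Waiter will learn the coloring from Client's choices and then offer only monochromatic edges. We prove that, however Waiter designs his offers, Client's choices are essentially no easier to tell from uniformly random ones than a random graph with a planted coloring is to tell from $G(n,d/n)$. Below the condensation threshold, the latter two are very close. This phenomenon is called quiet planting, and was developed for random graphs in~\cite{AC,KZ}. Our analysis also uses the device of revealing the colors of a few random vertices, as in~\cite{Montanari,CKPZ}. Waiter's strategies adapt the method of Nenadov~\cite{Nen2}.

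\section{Preliminaries}\label{sec::prelim}

All logarithms are natural, and $n$ is assumed to be large whenever needed. We write $V = V(K_n)$, $N = \binom n2$ and $Q = q+1$. Client's graph is denoted by $G_C$, and we identify graphs on $V$ with their edge sets. A \emph{coloring} is any map $\sigma : V \to [k]$, proper or not. For a set $U$, let $U_p$ be a random subset containing each element independently with probability $p$.

The games we consider are finite, have perfect information and involve no chance. Therefore, to prove that Client can achieve some goal, it suffices to fix a deterministic strategy for Waiter and to show that some randomized play of Client achieves the goal with positive probability.

We will use the following facts about random graphs.

\begin{theorem}[\cite{CKPZ}, Section 1]\label{th::CKPZ}
Let $k \geq 3$. For every $\beta > 0$ there is a number $d_k(\beta)$ such that $\Psi(d,\beta) = \Phi(d,\beta)$ if and only if $d \leq d_k(\beta)$. Moreover, $d_k(\beta) \to d_k$ as $\beta \to \infty$, and $G(n,d/n)$ is a.a.s.\ $k$-colorable for every $d < d_k$.
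\end{theorem}

Adding an edge decreases $\log Z_\beta$ by at most $\beta$. It follows in the usual way that $\log Z_\beta(G(n,d/n)) = \Psi(d,\beta)n + o(n)$ a.a.s., and that $\Psi$ is continuous in $d$.

A graph on $V$ is \emph{$\rho$-sparse} if, for every $1 \leq s \leq \rho n$, any $s$ vertices span fewer than $4s/3$ edges.

\begin{lemma}\label{lem::sparse}
For every $A > 0$ there is $\rho > 0$ with the following property. If $G$ is a random graph on $V$ such that $\Pr(H \subseteq G) \leq (A/n)^{e(H)}$ for every graph $H$, then $G$ is a.a.s.\ $\rho$-sparse.
\end{lemma}

\begin{proof}
For small $\rho$ and some $A' = A'(A)$, the expected number of violating sets is at most
$$
\sum_{s \leq \rho n} \binom ns \binom{\binom s2}{\lceil 4s/3\rceil}\left(\frac An\right)^{\lceil 4s/3\rceil} \leq \sum_{s \leq \rho n}\left(A'(s/n)^{1/3}\right)^s = o(1). \qedhere
$$
\end{proof}

The next lemma is the recoloring argument of \L uczak~\cite{Luczak}.

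\begin{lemma}\label{lem::recolor}
Let $G$ be $\rho$-sparse, and let $U_0$ be a set of at most $\rho n/10$ vertices such that $G - U_0$ is $k$-colorable. If $k \geq 3$, then $\chi(G) \leq k+1$. If $k \geq 5$, then $\chi(G \cup L) \leq k+1$ for every forest $L$ on $U_0$.
\end{lemma}

\begin{proof}
We may assume that $U_0 \neq \emptyset$. Start with $U = U_0$. As long as there are two adjacent vertices outside $U$, each having a neighbor in $U$, add both to $U$. After $j$ steps, $U$ has $|U_0|+2j$ vertices and spans at least $3j$ edges. By sparseness, fewer than $4|U_0|$ steps are made.

At the end, the neighbors of $U$ outside $U$ form an independent set; give them color $k+1$. Keep a proper $k$-coloring on the other vertices outside $U$. None of these has a neighbor in $U$, so it remains to color $U$ with $k$ colors. This is possible since $G[U]$ is $2$-degenerate and $G[U] \cup L$ is $4$-degenerate.
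\end{proof}

We need two game-theoretic tools. The first sharpens a criterion from~\cite{HKTham}, in which the sum is $\sum_A (q/(q+1))^{|A|}$.

\begin{lemma}\label{lem::hitting}
Let $\F$ be a family of subsets of $X$ such that
$$
\sum_{A \in \F} \left(1 - |A|/|X|\right)^{|X|/Q} < 1.
$$
Then, in a $(1:q)$ Client-Waiter game on $X$, Client can claim an element of every $A \in \F$.
\end{lemma}

\begin{proof}
Let Client choose uniformly from every offer. Fix $A \in \F$ and put $a = 1 - |A|/|X|$; we may assume that $a > 0$. Suppose that the $i$th offer has size $t_iQ$, where $0 < t_i \leq 1$, and that a fraction $r_i$ of it lies outside $A$. Client avoids $A$ in this round with probability
$$
r_i \leq r_i^{t_i} \leq \left(ae^{r_i/a-1}\right)^{t_i}.
$$
Hence the indicator that he has avoided $A$ so far, divided by $\prod_i (ae^{r_i/a-1})^{t_i}$, is a supermartingale. At the end of the game $\sum_i t_i = |X|/Q$ and $\sum_i t_ir_i = a|X|/Q$, so this product equals $a^{|X|/Q}$. Thus he avoids $A$ with probability at most $a^{|X|/Q}$, and a union bound completes the proof.
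\end{proof}

The second tool allows Waiter to imitate the random graph for almost the entire game. As in~\cite{Nen2}, he offers edges of nearly equal influence. Leaving a few edges unplayed enables us to get an asymptotically optimal constant.

\begin{lemma}\label{lem::Waiter}
Let $0 < \eps < 1$ be fixed, let $Q = \Theta(n)$, and let $\F$ be a monotone increasing family of graphs on $V$.
\begin{description}
\item[(a)] If $\Pr(G(n,(1+\eps)/Q) \in \F) \leq 1/2$, then in the Client-Waiter game Waiter can reach a position in which $G_C \notin \F$ and at most $n\log^7 n$ edges are free.
\item[(b)] If $\Pr(G(n,(1-\eps)/Q) \in \F) \geq 1/2$, then in the Waiter-Client game Waiter can ensure that $G_C \cup T \in \F$ for some set $T$ of at most $\log^7 n$ edges.
\end{description}
\end{lemma}

\begin{proof}
Put $\theta = \eps$ in case (a) and $\theta = -\eps$ in case (b), and let $p = (1+\theta)/Q$. Waiter maintains a set $U$ of free edges, initially $E(K_n)$. In case (a) it consists of all free edges. He tracks the quantity $P(C,U) = \Pr(C \cup U_p \in \F)$, where $C$ is Client's current edge set.

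We will show that, as long as $|U| \geq Q\log^6 n$, he can play a round which increases $P$ by at most $O(n^{-4})$ in case (a), and decreases it by at most $O(n^{-4})$ in case (b). This suffices, since there are at most $n^2$ rounds. Indeed, in case (a) he ends with $P < 1$, and so $C \notin \F$. In case (b) he ends with $P \geq 1/3$, while a.a.s.\ $|U_p| \leq \log^7 n$.

For $x \in U$ and $B \subseteq U$, define
\begin{align*}
I_x(B) &= P(C \cup \{x\}, U \setminus (B \cup \{x\})) - P(C, U \setminus (B \cup \{x\})),\\
\Delta(B) &= P(C,U) - P(C,U \setminus B),
\end{align*}
and put $I_x = I_x(\emptyset)$. If $B$ is removed from $U$ and Client claims $x \in B$, then $P$ changes by $I_x(B) - \Delta(B)$. Adding an edge $y \notin B$ to $B$ increases $\Delta(B)$ by $pI_y(B)$.

If $I_x > 0$, let $\nu_x$ be the law of $T = (U \setminus \{x\})_p$, conditioned on the event that $C \cup T \notin \F$ and $C \cup T \cup \{x\} \in \F$. This event has probability $I_x$, and
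\begin{equation}\label{eq::influence}
I_x(B) = I_x \cdot \nu_x(T \cap B = \emptyset) \cdot (1-p)^{-|B \setminus \{x\}|}.
\end{equation}
Consequently, if $|B| \leq 2Q$, then $I_x(B) = O(I_x)$ and $\Delta(B) = O(\max_{y \in B} I_y)$.

If $Q$ edges of $U$ satisfy $I_x \leq n^{-4}$, then Waiter offers them and we are done. Otherwise, by the pigeonhole principle, there are $I \geq n^{-4}$ and a set $W \subseteq U$ of size $\lceil Q\log^3 n\rceil$ such that $I \leq I_x \leq (1+1/\log n)I$ for all $x \in W$. Let $B = W_\pi$, where $\pi|W| = (1-\theta/2)Q$. Note that $\pi = \Theta(\log^{-3} n)$, and that $\kappa := p\pi|W| = (1+\theta)(1-\theta/2)$ is greater than $1$ in case (a) and smaller than $1$ in case (b). With probability $1 - \exp(-n^{\Omega(1)})$ we have $|B| = (1+o(1))\pi|W|$. We claim that, uniformly in $x \in W$,
\begin{equation}\label{eq::stable}
\E I_x(B) = (1+o(1))I \quad\text{and}\quad \Pr\big(I_x(B) > (1+o(1))I\big) \leq n^{-3}.
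\end{equation}

The density of $\nu_x$ with respect to the product measure is at most $n^4$. Since $p|W| = \Theta(\log^3 n)$, Chernoff's bound shows that $|T \cap W| = (1+o(1))p|W|$ with $\nu_x$-probability $1-o(1)$. Averaging~\eqref{eq::influence} over $B$ gives
$$
\E I_x(B) = I_x \cdot \E_{\nu_x}\left[(1-\pi)^{|T \cap W|}\left(1+\frac{\pi p}{1-p}\right)^{|W|-1-|T \cap W|}\right].
$$
The expression in brackets is bounded, and is $1+o(1)$ for typical $T$. This proves the first part of~\eqref{eq::stable}, also when $\pi$ is replaced by any smaller probability. In the same way, $R(B) := \nu_x(T \cap B = \emptyset)$ has mean $e^{-\kappa}+o(1)$.

Adding $y$ to $B$ decreases $R(B)$ by at most $c_y := \nu_x(y \in T)$. For independent $T$ and $T'$ with law $\nu_x$,
$$
\sum_{y \in W} c_y^2 = \E|T \cap T' \cap W| \leq \sum_{j \geq 1} \min\{1, n^8(p^2|W|)^j\} = O(1).
$$
Expose $B$ one element at a time. The Doob martingale of $R(B)$ has increments which are bounded from above by $\pi$, and the sum of their conditional variances is at most $\pi\sum_y c_y^2 = O(\pi)$. By Freedman's inequality~\cite{Freedman}, $R(B)$ exceeds its mean by $\log^{-1/2} n$ with probability $\exp(-\Omega(\log^2 n))$. Together with~\eqref{eq::influence} and the concentration of $|B|$, this proves the second part of~\eqref{eq::stable}.

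The derivative of $\E\Delta(W_\pi)$ with respect to $\pi$ is $p\sum_{y \in W}\E I_y(W_\pi)$. Therefore $\E\Delta(B) = (\kappa+o(1))I$. Recall also that $0 \leq \Delta(B) = O(I)$, except with probability $\exp(-n^{\Omega(1)})$. Put $I^* = (1+\kappa)I/2$.

In case (a), $\Delta(B) \geq I^*$ with probability bounded away from zero. By~\eqref{eq::stable}, a.a.s.\ $|B| \leq Q$ and $I_x(B) \leq I^*$ for all $x \in W$. Waiter offers a set $B$ with all of these properties, and $P$ does not increase.

In case (b), $\Delta(B) \leq I^*$ with probability bounded away from zero. The two parts of~\eqref{eq::stable}, together with the bound $I_x(B) = O(I)$ for $|B| \leq 2Q$, imply that $\Pr(I_x(B) < I^*) = o(1)$. Since $I_x(B)$ does not depend on whether $x \in B$, a.a.s.\ all but $o(Q)$ of the $(1+\eps/2+o(1))Q$ elements $x \in B$ satisfy $I_x(B) \geq I^*$. Waiter chooses a set $B$ with both properties, offers $Q$ such elements, and removes all of $B$ from $U$. Then $P$ does not decrease.
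\end{proof}

In Section~\ref{sec::hiding} we describe and analyze Client's strategy. The theorems of the introduction are deduced in Section~\ref{sec::games}, and Section~\ref{sec::open} contains some open problems.

\section{Hiding a coloring}\label{sec::hiding}

The aim of this section is to prove the following result. It is important that $\rho$ does not depend on $\beta$.

\begin{proposition}\label{prop::main}
For every $d > 0$ there is $\rho > 0$ such that the following holds. Let $k \geq 3$ and $\beta,\eps > 0$ be fixed, with $d < d_k(\beta)$, and let $q = (1+o(1))n/d$. Then, in a $(1:q)$ Waiter-Client game on $E(K_n)$, Client can ensure that his final graph is $\rho$-sparse and satisfies $\log Z_\beta(G_C) \geq (\Phi(d,\beta)-\eps)n$.
\end{proposition}

Put $c = e^{-\beta}$, $\zeta = 1-(1-c)/k$ and $\lambda = (1-c)/\zeta$. For $i \in [k]$, let $e_i \in \mathbb{R}^k$ be the $i$th unit vector minus $(1/k,\ldots,1/k)$. For a coloring $\sigma$ and $u,v \in V$, define
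$$
h_\sigma(uv) = e_{\sigma(u)} \cdot e_{\sigma(v)} = \mathbf{1}_{\sigma(u)=\sigma(v)} - 1/k \quad\text{and}\quad w_\sigma(uv) = 1 - \lambda h_\sigma(uv).
$$
Thus $w_\sigma$ equals $c/\zeta$ on monochromatic edges and $1/\zeta$ on all other edges. In particular, $c \leq w_\sigma \leq 2$ and $0 < \lambda \leq 2$.

In the \emph{planted multigraph} with parameter $d$, we choose $\sigma$ uniformly at random and then give each edge $x$ an independent Poisson multiplicity $Y_x$ with mean $w_\sigma(x)d/n$. In the \emph{null multigraph}, all the means are $d/n$. By the \emph{divergence} of $\mu$ from $\mu_0$ we mean the Kullback-Leibler divergence $\E_\mu \log(d\mu/d\mu_0)$. The following fact is known in closely related models (see~\cite{CKPZ}); we include a proof for ours.

\begin{lemma}\label{lem::quiet}
If $d < d_k(\beta)$, then the divergence of the planted multigraph from the null multigraph is $o(n)$.
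\end{lemma}

\begin{proof}
Let $|Y| = \sum_x Y_x$. The likelihood ratio is
$$
L(Y) = k^{-n}\zeta^{-|Y|}\sum_\sigma \exp\left(-\beta M_\sigma(Y) + \frac{\lambda d}{n}\sum_{x \in E(K_n)} h_\sigma(x)\right).
$$
Since $2\sum_x h_\sigma(x) \geq \|\sum_v e_{\sigma(v)}\|^2 - n \geq -n$, we have $\log L \geq \log Z_\beta(Y) - n\log k - |Y|\log\zeta - d$. The null multigraph can be coupled with $G(n,d/n)$ so that they differ in $O(1)$ edges on average. By Theorem~\ref{th::CKPZ}, a.a.s.\ $\log L \geq -o(n)$ in the null model.

Adding an edge changes $\log L$ by $O(1)$. Hence, in the planted model and given $\sigma$, the probability that $\log L$ deviates from its mean by a linear amount is exponentially small, by concentration for Poisson measures~\cite{Wu}. Recoloring one vertex changes this conditional mean by $O(1)$. By Azuma's inequality, the same concentration therefore holds without conditioning on $\sigma$.

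The divergence is the planted mean of $\log L$. Suppose that it is at least $2\delta n$ for infinitely many $n$, where $\delta > 0$. For these $n$, the event $\log L \leq \delta n$ has planted probability at most $e^{-2\delta' n}$ for some $\delta' > 0$. Thus the event $-\delta' n \leq \log L \leq \delta n$ has null probability at most $e^{-\delta' n}$. By Markov's inequality, $\log L > \delta n$ has null probability at most $e^{-\delta n}$. So a.a.s.\ $\log L < -\delta' n$ in the null model, which is a contradiction.
\end{proof}

Let $\Lambda(y) = y\log y - y + 1$. This function is convex and non-negative, and $\Lambda(1) = 0$. It is Lipschitz on $[c/2,3]$, and $\Lambda(y) \geq (y-1)^2/4$ for $0 < y \leq 2$. The divergence of a distribution $(y_x/Q)_{x \in B}$ from the uniform distribution on a $Q$-element set $B$ is $\frac 1Q\sum_x \Lambda(y_x)$. We need two further properties of $\Lambda$.

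\begin{lemma}\label{lem::Lambda}
\begin{description}
\item[(i)] Let $(w_x)_{x \in B}$ be random numbers in $[c,2]$. Given these numbers, let $(Y_x)_{x \in B}$ be independent Poisson variables with means $pw_x$. Then the divergence of $(Y_x)$ from independent Poisson variables with mean $p$ is at least $p\sum_x \Lambda(\E w_x)$.
\item[(ii)] There is $C_1 = C_1(c)$ such that, if $y_1,\ldots,y_\ell \in [c,2]$ have average $1+b$ with $|b| \leq c/2$, then $\sum_i \Lambda(y_i) \geq (1 - C_1|b|)\sum_i \Lambda(y_i - b)$.
\end{description}
\end{lemma}

\begin{proof}
The divergence of $\mu$ from $\mu_0$ is at least $\E_\mu F - \log\E_{\mu_0}e^F$ for every function $F$. Taking $F = \sum_x Y_x\log\E w_x$ gives (i).

For (ii), put $z_i = y_i - b - 1$, so that $\sum_i z_i = 0$ and $1+z_i \in [c/2,3]$. By convexity, $\Lambda(y_i) \geq \Lambda(1+z_i) + b\log(1+z_i)$. Moreover,
$$
\Big|\sum_i \log(1+z_i)\Big| = \sum_i \big(z_i - \log(1+z_i)\big) \leq C_1\sum_i \Lambda(1+z_i),
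$$
since both $z - \log(1+z)$ and $\Lambda(1+z)$ are of order $z^2$ in this range.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop::main}}
Fix $d < d' < d'' < d_k(\beta)$. Throughout the proof, $C$ denotes a constant, not always the same one, which depends only on $k,\beta,d,d'$ and $d''$. Choose $0 < \eta \leq c/8$ so small that $(1-4C_1\eta)d' > d$. We will later choose a small $\alpha > 0$ and then a large integer $\ell$. Put $\tau = 1/(\alpha\sqrt\ell)$.

Fix a deterministic strategy for Waiter. There are $m = \lfloor N/Q\rfloor = (1+o(1))dn/2$ rounds. Let $B_t$ be the offer in round $t$ and let $x_t$ be Client's choice. Note that $B_t$ is determined by $x_1,\ldots,x_{t-1}$.

A \emph{block} is a star or a matching with $\ell$ edges. Every graph with at least $2\ell^2$ edges contains a block, as one sees by considering a maximal matching. Using some fixed rule, we select from each offer exactly $\lfloor (Q-2\ell^2)/\ell\rfloor$ edge-disjoint blocks. This leaves at most $3\ell^2$ of its edges uncovered. The \emph{imbalance} of a block $J$ under a coloring $\sigma$ is
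$$
f_\sigma(J) = \begin{cases} \frac 1\ell\sum_{x \in J} h_\sigma(x) & \text{if $J$ is a matching,}\\[4pt] \frac 1\ell\sum_{v \text{ a leaf of } J} e_{\sigma(v)} & \text{if $J$ is a star.}\end{cases}
$$
It is a number in the first case and a vector in the second, and $\|\cdot\|$ denotes the Euclidean norm. The imbalance of a star does not depend on the color of its center; this will allow us to estimate it from a small sample of vertices. Let $\bar w_\sigma(J)$ be the average of $w_\sigma$ over $J$. For a star with center $u$, the average of $h_\sigma$ is $e_{\sigma(u)} \cdot f_\sigma(J)$. Hence, for both kinds of block,
\begin{equation}\label{eq::wbar}
|\bar w_\sigma(J) - 1| \leq 2\|f_\sigma(J)\|.
\end{equation}
Finally, let $g(f) = \max\{0, 1 - \|f\|/\eta\}$. This function is $(1/\eta)$-Lipschitz.

\bigskip

\noindent\textbf{Client's strategy:} Before the game, Client chooses a coloring $\sigma$ uniformly at random. In round $t$ he claims the edge $x \in B_t$ with probability $(1+a_\sigma(x))/Q$, where
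$$
a_\sigma(x) = g(f_\sigma(J))\big(w_\sigma(x) - \bar w_\sigma(J)\big)
$$
if $x$ lies in the block $J$, and $a_\sigma(x) = 0$ if $x$ is uncovered.

\bigskip

The numbers $a_\sigma(x)$ sum to zero on each block. By~\eqref{eq::wbar} and the choice of $\eta$,
\begin{equation}\label{eq::range}
c/2 \leq 1 + a_\sigma(x) \leq 3.
\end{equation}
Thus the strategy is well defined. On a block with very small imbalance, Client essentially uses the weights $w_\sigma$, whereas on a block with large imbalance he ignores $\sigma$. We will show that almost all blocks are of the first kind.

For the analysis, we introduce three more random objects. Let $S = V_\alpha$. Let $Y$ and $Y'$ be planted multigraphs with parameters $d'$ and $d''-d'$, both using Client's coloring $\sigma$. Given $\sigma$, the objects $S$, $Y$, $Y'$ and the sequence $(x_1,\ldots,x_m)$ are independent. Neither player sees $S$, $Y$ or $Y'$.

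\begin{claim}\label{cl::sample}
Let $J$ be the $i$th block of round $t$, for some fixed $i$ and $t$. Let $O$ be a random variable which determines $S$, $\sigma|_S$ and $x_1,\ldots,x_{t-1}$. Then $\E\|f_\sigma(J) - \E[f_\sigma(J) \mid O]\| \leq \tau$.
\end{claim}

\begin{proof}
Define $\hat f$ as follows. If $J$ is a star, keep in the definition of $f_\sigma(J)$ only the leaves in $S$, and divide by $\alpha$. If $J$ is a matching, keep only the edges with both ends in $S$, and divide by $\alpha^2$. Then $\hat f$ is determined by $O$. The set $S$ is independent of $(\sigma,J)$. Hence, given $(\sigma,J)$, the $\ell$ terms are kept independently and $\hat f$ has mean $f_\sigma(J)$. It follows that $\E\|f_\sigma(J) - \hat f\|^2 \leq 1/(\alpha^2\ell) = \tau^2$. The claim follows since the conditional expectation minimizes the mean square error.
\end{proof}

Let $U_t = E(K_n) \setminus (B_1 \cup \cdots \cup B_t)$ be the set of free edges after round $t$. For $0 \leq t \leq m$, consider the observation
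$$
O_t = \big(S,\ \sigma|_S,\ Y',\ x_1,\ldots,x_t,\ Y|_{U_t}\big).
$$
As $t$ grows, the planted multigraph $Y$ is gradually replaced by Client's choices. We compare with the \emph{null experiment}, in which $(S,\sigma|_S)$ has the same law as before and, independently of it and of each other, $Y$ and $Y'$ are null multigraphs and Client chooses uniformly from every offer. Let $K_t$ be the divergence of the law of $O_t$ from its law in the null experiment.

The sum $Y+Y'$ is a planted multigraph with parameter $d''$, and the way it splits into $Y$ and $Y'$ is the same in both experiments. Also, $K_0$ is the divergence of $(Y,Y')$ plus the mutual information between $(Y,Y')$ and $(S,\sigma|_S)$. The latter is at most $\E|S|\log k$. Thus, by Lemma~\ref{lem::quiet},
\begin{equation}\label{eq::K0}
K_0 \leq o(n) + \alpha n\log k.
\end{equation}
The next claim is the heart of the proof.

\begin{claim}\label{cl::compare}
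$K_t \leq K_{t-1} + C\tau/\eta$ for every $1 \leq t \leq m$.
\end{claim}

\begin{proof}
Let $O^-$ be $O_t$ with $x_t$ omitted. It determines $B_t$, and we have $O_{t-1} = (O^-, Y|_{B_t})$ and $O_t = (O^-, x_t)$. Write $\la\cdot\ra$ for conditional expectation given $O^-$.

Given $O^-$ and $\sigma$, the variables $Y_x$ with $x \in B_t$ are independent and Poisson with means $w_\sigma(x)d'/n$. Given $O^-$ alone, Client chooses $x$ with probability $(1+\la a_\sigma(x)\ra)/Q$. By the chain rule for divergence and Lemma~\ref{lem::Lambda}(i),
\begin{equation}\label{eq::chain}
K_t - K_{t-1} \leq \E\sum_{x \in B_t}\left(\frac 1Q\Lambda\big(1+\la a_\sigma(x)\ra\big) - \frac{d'}{n}\Lambda\big(\la w_\sigma(x)\ra\big)\right).
\end{equation}
The terms of uncovered edges are non-positive. Fix a block $J$ of $B_t$, and abbreviate $f = f_\sigma(J)$ and $r = \la\|f - \la f\ra\|\ra$. We will show that
\begin{equation}\label{eq::block}
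\sum_{x \in J}\Lambda\big(1+\la a_\sigma(x)\ra\big) \leq \frac{1}{1-4C_1\eta}\sum_{x \in J}\Lambda\big(\la w_\sigma(x)\ra\big) + \frac{C\ell r}{\eta}.
\end{equation}

If $r \geq \eta$, then~\eqref{eq::block} follows from~\eqref{eq::range}. Assume then that $r < \eta$. Put $y_x = \la w_\sigma(x)\ra$, $b = \la\bar w_\sigma(J)\ra - 1$ and $\gamma = g(\la f\ra)$. Since $g$ is $(1/\eta)$-Lipschitz and $|w_\sigma(x) - \bar w_\sigma(J)| \leq 2$,
\begin{equation}\label{eq::linear}
\big|\la a_\sigma(x)\ra - \gamma(y_x - b - 1)\big| \leq 2r/\eta \quad\text{for every } x \in J.
\end{equation}
If $\gamma = 0$, then~\eqref{eq::block} follows from~\eqref{eq::linear}, as $\Lambda$ is Lipschitz and $\Lambda(1) = 0$.

If $\gamma > 0$, then $\|\la f\ra\| < \eta$. By~\eqref{eq::wbar}, we get $|b| \leq 2\la\|f\|\ra \leq 4\eta \leq c/2$. In particular, $y_x - b \in [c/2,3]$. Using~\eqref{eq::linear} and then the convexity of $\Lambda$, we obtain
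$$
\Lambda\big(1+\la a_\sigma(x)\ra\big) \leq \Lambda\big(1+\gamma(y_x-b-1)\big) + Cr/\eta \leq \Lambda(y_x - b) + Cr/\eta.
$$
The numbers $y_x$ with $x \in J$ have average $1+b$, so Lemma~\ref{lem::Lambda}(ii) yields~\eqref{eq::block}.

By the choice of $\eta$, we have $(1-4C_1\eta)^{-1}/Q \leq d'/n$ for large $n$. Hence $J$ contributes at most $C\ell r/(\eta Q)$ to the sum in~\eqref{eq::chain}. There are at most $Q/\ell$ blocks in $B_t$, and $\E r \leq \tau$ for each of them by Claim~\ref{cl::sample}. The claim follows.
\end{proof}

We now use the spare multigraph $Y'$ to turn the bound on the divergence into a bound on the imbalances.

\begin{claim}\label{cl::balanced}
For every $\delta > 0$, one can choose $\alpha$ and $\ell$ so that $\E\sum_J \ell\|f_\sigma(J)\| \leq \delta n^2$, where the sum runs over the blocks of all rounds.
\end{claim}

\begin{proof}
By~\eqref{eq::K0} and Claim~\ref{cl::compare}, we have $K_m \leq C(\alpha + \tau/\eta + o(1))n$. In this proof, let $\la\cdot\ra$ denote conditional expectation given $(S,\sigma|_S,x_1,\ldots,x_m)$. Omitting $Y|_{U_m}$ from $O_m$ does not increase the divergence. Applying the chain rule and Lemma~\ref{lem::Lambda}(i) to $Y'$ therefore gives
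$$
K_m \geq \frac{d''-d'}{n}\,\E\sum_{x \in E(K_n)}\Lambda\big(\la w_\sigma(x)\ra\big) \geq \frac{(d''-d')\lambda^2}{4n}\,\E\sum_{x \in E(K_n)}\la h_\sigma(x)\ra^2.
$$
Put $R = n^{-2}\sum_{u,v \in V}\la h_\sigma(uv)\ra^2$. The diagonal terms contribute at most $1/n$, and so
\begin{equation}\label{eq::R}
\E R \leq C(\alpha + \tau/\eta) + o(1).
\end{equation}

The quantity $R$ also controls the colors of single vertices. Let $\sigma_1$ and $\sigma_2$ be independent samples from the conditional law of $\sigma$, and consider the $k \times k$ matrix $A = \frac 1n\sum_v e_{\sigma_1(v)}e_{\sigma_2(v)}^{\top}$. The mean of its squared Frobenius norm is $R$, and the mean of its trace is $\frac 1n\sum_v\|\la e_{\sigma(v)}\ra\|^2$. By the Cauchy-Schwarz inequality,
$$
\frac 1n\sum_{v \in V}\|\la e_{\sigma(v)}\ra\|^2 \leq \sqrt{kR}.
$$
The blocks are edge-disjoint, so each vertex is a leaf of at most $n$ of the stars. By convexity,
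$$
\sum_J \ell\|\la f_\sigma(J)\ra\|^2 \leq \sum_{x \in E(K_n)}\la h_\sigma(x)\ra^2 + n\sum_{v \in V}\|\la e_{\sigma(v)}\ra\|^2 \leq n^2\big(R + \sqrt{kR}\big).
$$
Since $\sum_J \ell \leq n^2$, Claim~\ref{cl::sample} and the inequalities of Cauchy-Schwarz and Jensen give
$$
\E\sum_J \ell\|f_\sigma(J)\| \leq n^2\tau + n^2\left(\E R + \sqrt{k\,\E R}\right)^{1/2}.
$$
By~\eqref{eq::R}, this is at most $\delta n^2$ if we first take $\alpha$ small and then take $\ell$ large, so that $\tau$ is small.
\end{proof}

It remains to estimate the partition function. For every distribution $\nu$ on colorings, Jensen's inequality gives $\log Z_\beta(G_C) \geq H(\nu) - \beta\,\E_\nu M_\sigma(G_C)$, where $H$ denotes entropy. We apply this to the conditional law of $\sigma$ given $x_1,\ldots,x_m$.

Its expected entropy is $n\log k$ minus the mutual information between $\sigma$ and $(x_1,\ldots,x_m)$. This mutual information is at most the average, over $\sigma$, of the divergence of Client's play from uniformly random play, namely $\frac 1Q\E\sum_t\sum_{x \in B_t}\Lambda(1+a_\sigma(x))$. Define
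$$
F_\sigma(x,y) = \Lambda(y) + \beta y\,\mathbf{1}_{x \text{ is monochromatic under } \sigma}.
$$
We conclude that
\begin{equation}\label{eq::Gibbs}
\E\log Z_\beta(G_C) \geq n\log k - \frac 1Q\,\E\sum_{t=1}^m\sum_{x \in B_t}F_\sigma\big(x, 1+a_\sigma(x)\big).
\end{equation}

For every edge $x$, direct substitution shows that
$$
F_\sigma(x,w_\sigma(x)) = -\log\zeta - (w_\sigma(x)-1)(1+\log\zeta).
$$
If $x$ lies in the block $J$, then $|1 + a_\sigma(x) - w_\sigma(x)| \leq C\|f_\sigma(J)\|/\eta$, by~\eqref{eq::wbar} and the definition of $g$. Using~\eqref{eq::wbar} once more, we get
$$
\sum_{x \in J}F_\sigma\big(x, 1+a_\sigma(x)\big) \leq -\ell\log\zeta + C\ell\|f_\sigma(J)\|/\eta.
$$
The uncovered edges contribute at most $3\ell^2\beta m/Q = O(1)$ to~\eqref{eq::Gibbs}. Hence, applying Claim~\ref{cl::balanced} with a sufficiently small $\delta$,
$$
\E\log Z_\beta(G_C) \geq n\log k + m\log\zeta - C\delta n/\eta - O(1) \geq (\Phi(d,\beta) - \eps/2)n.
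$$

Finally, each edge is offered at most once and, whatever happened before, is then chosen with probability at most $3/Q$. Since Client claims only one edge per round, it follows that $\Pr(H \subseteq G_C) \leq (3/Q)^{e(H)} \leq (4d/n)^{e(H)}$ for every graph $H$. By Lemma~\ref{lem::sparse}, $G_C$ is a.a.s.\ $\rho$-sparse for some $\rho = \rho(d) > 0$. As $|\log Z_\beta(G_C)| = O(n)$ always holds, conditioning on this event changes the expectation of $\log Z_\beta(G_C)$ by $o(n)$. So, with positive probability, $G_C$ has both of the required properties.
{\hfill $\Box$ \medskip}

\section{Colorability games}\label{sec::games}

We now deduce the results stated in the introduction. We will use twice the fact that, under any coloring, the proportion of edges of $K_n$ which are not monochromatic is at most
\begin{equation}\label{eq::cut}
\left(1 - \frac 1k\right)\frac{n}{n-1}.
\end{equation}

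\noindent\textbf{Proof of Theorem~\ref{th::Potts}}
Client's part follows from Proposition~\ref{prop::main} and Theorem~\ref{th::CKPZ}. For Waiter's part, let $\F$ be the family of graphs $G$ with $\log Z_\beta(G) \leq (\Psi(d,\beta)+\eps/2)n$. This family is increasing. If $\eps' > 0$ is sufficiently small, then a.a.s.\ $G(n,(1-\eps')/Q) \in \F$. By Lemma~\ref{lem::Waiter}(b), Waiter can force
$$
\log Z_\beta(G_C) \leq (\Psi(d,\beta)+\eps/2)n + \beta\log^7 n \leq (\Psi(d,\beta)+\eps)n,
$$
and further moves cannot increase $Z_\beta(G_C)$.
{\hfill $\Box$ \medskip}

\noindent\textbf{Proof of Theorem~\ref{th::WC}}
Assume first that $d < d_k$, and let $\rho = \rho(d)$ be given by Proposition~\ref{prop::main}. By Theorem~\ref{th::CKPZ}, we can choose $\beta \geq 10(\log k + d + 1)/\rho$ such that $d < d_k(\beta)$. Since $\Phi(d,\beta) \geq -d$, Client can ensure that $G_C$ is $\rho$-sparse and that $\log Z_\beta(G_C) \geq -(d+1)n$.

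There are $k^n$ colorings, so one of them satisfies $\beta M_\sigma(G_C) \leq (\log k + d + 1)n$. This coloring has at most $\rho n/10$ monochromatic edges. Let $U_0$ consist of one endpoint of each of these edges. Lemma~\ref{lem::recolor} then shows that $\chi(G_C) \leq k+1$.

Next, assume that $d > u_k$, and choose $\eps > 0$ with $(1-\eps)d > u_k$. Let $\F$ be the increasing family of graphs in which every coloring has more than $\log^7 n$ monochromatic edges. The graph $G(n,(1-\eps)/Q)$ a.a.s.\ has $M = (1-\eps+o(1))dn/2$ edges. Given such a value of $M$, by~\eqref{eq::cut} the expected number of colorings with at most $\log^7 n$ monochromatic edges is at most $e^{o(n)}k^n(1-1/k)^M = o(1)$. Hence this graph is a.a.s.\ in $\F$. By Lemma~\ref{lem::Waiter}(b), Waiter can ensure that $G_C \cup T \in \F$ for some set $T$ of at most $\log^7 n$ edges. Every coloring then has a monochromatic edge in $G_C$.
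{\hfill $\Box$ \medskip}

\noindent\textbf{Proof of Theorem~\ref{th::CW}}
Assume first that $d < d_k$, and choose $0 < \eps < 1$ with $(1+\eps)d < d_k$. By Theorem~\ref{th::CKPZ} and Lemma~\ref{lem::sparse}, there is $\rho > 0$ such that $G(n,(1+\eps)/Q)$ is a.a.s.\ $k$-colorable and $\rho$-sparse. Waiter plays in two stages.

\medskip

\noindent\textbf{Stage I:} Waiter reaches a position in which Client's graph $G$ is $k$-colorable and $\rho$-sparse, and at most $n\log^7 n$ edges are free.

\medskip

\noindent\textbf{Stage II:} Waiter offers all the remaining edges, in such a way that the edges Client claims in this stage form a forest $L$ with at most $\log^8 n$ edges.

\medskip

Waiter can follow Stage I by Lemma~\ref{lem::Waiter}(a). At the start of Stage II, every subgraph of the graph of free edges has a vertex of degree at most $\sqrt{2n\log^7 n} \leq n^{2/3}$. We can therefore order $V$ so that each vertex has at most $n^{2/3}$ free edges to later vertices. These edges form the \emph{forward star} of the vertex. Waiter groups whole forward stars into offers of size at most $Q$, all but one of which have size at least $Q/2$. There are at most $\log^8 n$ such offers. Client gets at most one edge from each forward star, so $L$ is a forest.

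Applying Lemma~\ref{lem::recolor}, with $U_0$ being the set of endpoints of the edges of $L$, we conclude that $\chi(G \cup L) \leq k+1$.

Next, assume that $d > u_k$. For each coloring $\sigma$, let $A_\sigma$ be the set of monochromatic edges of $K_n$. By~\eqref{eq::cut},
$$
\sum_\sigma \left(1 - |A_\sigma|/N\right)^{N/Q} \leq k^n(1-1/k)^{(1+o(1))dn/2} = o(1).
$$
By Lemma~\ref{lem::hitting}, Client can claim an edge of every $A_\sigma$, and his graph is then not $k$-colorable.
{\hfill $\Box$ \medskip}

\noindent\textbf{Proof of Corollary~\ref{cor::main}}
For part (i), apply the first parts of Theorems~\ref{th::WC} and~\ref{th::CW} with $k-1$ in place of $k$, and their second parts with $k$. Both $d_{k-1}$ and $u_k$ are $2k\log k - O(\log k)$. For part (ii), apply the first parts with $k$ and the second parts with $k-1$.
{\hfill $\Box$ \medskip}

\section{Concluding remarks and open problems}\label{sec::open}

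\noindent\textbf{The additional color.} We have not determined the limit of $b/n$ for the non-$k$-colorability game with any fixed $k$; Corollary~\ref{cor::main} leaves a relative error of order $1/k$. We believe that, in the Waiter-Client game, Client can keep his graph $k$-colorable whenever $d < d_k$. This would show that the value of the game is exactly $\chi(G(n,d/n))$ for a set of values of $d$ of density one. Our argument shows that Waiter can rarely find a block with large imbalance. To save the last color along these lines, one would have to show that he never finds even one completely monochromatic offer. Such an offer may involve only $O(\sqrt n)$ vertices, and estimates with a linear error term cannot detect it.

\medskip

\noindent\textbf{Beyond condensation.} For $d > d_k(\beta)$, Theorem~\ref{th::Potts} gives only an upper bound on the value of the game. In this range a planted coloring can be partly recovered from the graph~\cite{CKPZ}, and Waiter might be able to exploit the resulting correlations. Can he then force a partition function which is exponentially smaller than that of the random graph? If so, the condensation threshold would be the exact point at which the probabilistic intuition breaks down for this game.

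\medskip

\noindent\textbf{Other constraint satisfaction games.} The Waiter-Client games for hypergraph $2$-colorability and for satisfiability were studied by Tan~\cite{Tan}. It would be interesting to extend the comparison in Claim~\ref{cl::compare} to these games. Since there is no spare color in that setting, an exact result would require a substitute for Lemma~\ref{lem::recolor} as well.

\end{document}
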